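\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathsf{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Koml\'os--Major--Tusn\'ady\\
approximation under dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berkes, Liu and Wu [\textit{Ann. Probab.} \textbf{42} (2014) 794--817]
proved that partial sums of weakly dependent functions of an i.i.d.\
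sequence admit a Wiener approximation with the optimal error
$o(n^{1/p})$, for every $p>2$. We give a short proof of their theorem.
The main step is a resampling argument which turns a sum of finite range
into a sum of i.i.d.\ variables with the same asymptotic variance. Apart
from textbook facts, we use only Sakhanenko's inequality for independent
summands. The proof treats two-sided shifts directly, and it shows that
two of the four conditions in the original theorem can be dropped. It is
enough that the tail sums of the functional dependence measure be
$O(m^{-\tau})$ for some $\tau>(p-2)/4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that $S_n=X_1+\dots+X_n$, where the $X_i$ are i.i.d.\ with mean
zero, variance $\sigma^2$ and a finite absolute moment of order $p>2$. By
the work of Koml\'os, Major and Tusn\'ady (1975, 1976) and Major (1976),
the sequence can be coupled with a standard Brownian motion $\B$ so that
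\begin{equation}\label{kmt}
S_n-\sigma\B(n)=o(n^{1/p})\qquad\text{a.s.}
\end{equation}
No better rate is available under this moment assumption. Sakhanenko
(1985, 2006) obtained corresponding inequalities for independent summands
with different laws.

For dependent sequences, arguments based on martingale embedding do not
get below $n^{1/4}$; see Wu (2007) and Liu and Lin (2009) for the range
$p\le4$. Berkes, Liu and Wu (2014), referred to below as BLW, proved
\eqref{kmt} for all $p>2$ and a large class of functions of i.i.d.\
sequences. Their method was adapted to random iterates and to other
coupling coefficients by Cuny, Dedecker and Merlev\`ede (2018a, 2018b).
Multivariate and nonstationary versions are due to Karmakar and Wu (2020),
Bonnerjee, Karmakar and Wu (2024) and Ge and Liu (2026). For random fields,
Bonnerjee and Karmakar (2026) use a different coupling, which gains nothing
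from moments beyond the fourth.

The proof of BLW runs as follows. The process is truncated and replaced by
one of finite range. Every third block of innovations is frozen, and
Sakhanenko's theorem is applied conditionally. The result is a Brownian
motion with a random clock, whose increments have to be corrected and
regrouped before Sakhanenko's theorem can be applied again. The second
clock is deterministic but not linear. It is straightened, under an
additional hypothesis, by covariance estimates and the law of the iterated
logarithm.

Our aim is a shorter proof. From BLW we keep the geometric time scales, the
use of truncation and finite-range approximation, the conditioning on every
third block, and the two rounds of Sakhanenko's theorem. We make two
changes.

First, we use the conditional step to compare the sum with a resampled
version of itself. After a coboundary is removed, as in Gordin (1969), one
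link in each triple of blocks can be cut without changing the conditional
means and variances. The resampled sum has i.i.d.\ terms with exactly the
right variance, so no time change is needed. This step replaces the
identity for conditional variances in Section~3.2 of BLW and the
constructions built on it.

Second, we expand the process along growing windows of innovations, as Liu,
Xiao and Wu (2013) do for their moment inequalities, and only then
truncate, each term at its own level. One $\cL^2$ estimate now controls the
truncation error, the finite-range error and the change of variance
together.

The processes under study are
\begin{equation}\label{model}
X_i=G(\dots,\eps_{i-1},\eps_i,\eps_{i+1},\dots),\qquad i\in\Z,
\end{equation}
with i.i.d.\ real innovations $\eps_i$ and a measurable function $G$. Write
$\|\cdot\|_p$ for the $\cL^p$ norm, and let $X_{i,\{0\}}$ be the value of
\eqref{model} when $\eps_0$ is replaced by an independent copy. The
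functional dependence measure of Wu (2005) and its tail sums are
\begin{equation}\label{fdm}
\delta_{i,p}=\|X_i-X_{i,\{0\}}\|_p,\qquad
\Theta_{m,p}=\sum_{|i|\ge m}\delta_{i,p}.
\end{equation}
Section~\ref{sec:main} states the result and derives the theorem of BLW
from it. Section~\ref{sec:proof} contains the proof, except for three short
lemmas, which are proved in Section~\ref{sec:lemmas}.

\section{Main results}\label{sec:main}

We first recall the variance in \eqref{kmt}. Suppose that $\E X_0=0$,
$X_0\in\cL^2$ and $\Theta_{0,2}<\infty$. The operators
$P_l=\E(\,\cdot\mid\eps_j,\,j\le l)-\E(\,\cdot\mid\eps_j,\,j<l)$ are
mutually orthogonal projections, $X_i=\sum_lP_lX_i$, and
$\|P_lX_i\|_2\le\delta_{i-l,2}$. Hence
$\sum_i|\E X_0X_i|\le\Theta_{0,2}^2$, and we may define $\sigma\ge0$ by
\begin{equation}\label{sigma}
\sigma^2=\sum_{i\in\Z}\E X_0X_i=\lim_{n\to\infty}\frac{\|S_n\|_2^2}{n}.
\end{equation}

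\begin{theorem}\label{thm}
Let $p>2$, and let $(X_i)$ be given by \eqref{model}, with $\E X_0=0$ and
$X_0\in\cL^p$. Suppose that
\begin{equation}\label{hyp}
\Theta_{m,p}=O(m^{-\tau})\qquad\text{for some }\tau>\frac{p-2}{4}.
\end{equation}
Then an extension of the probability space carries a standard Brownian
motion $\B$ such that $S_n-\sigma\B(n)=o(n^{1/p})$ almost surely.
\end{theorem}

The case $\sigma=0$ is included. Theorem 2.1 of BLW has the same conclusion
and the same moment assumption. It requires a number $\alpha>p$ and
positive integers $m_k$ such that
\begin{equation}\label{blw1}
\sum_{k\ge1}3^{k-k\alpha/p}\,m_k^{\alpha/2-1}<\infty,\qquad
\sum_{k\ge1}3^{k(p/2-1)}\,\Theta_{m_k,p}^p<\infty,
\end{equation}
and also
\begin{equation}\label{blw2}
\begin{gathered}
\sum_{j\in\Z}|j|^{1/2-1/\alpha}\,\delta_{j,p}^{p/\alpha}<\infty,\\
\Theta_{m_k,p}+\min_{l\ge0}\bigl(\Theta_{l,p}+l\,3^{k(2/p-1)}\bigr)
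=o\bigl(3^{k(1/p-1/2)}(\log k)^{-1/2}\bigr).
\end{gathered}
\end{equation}

\begin{corollary}\label{cor}
Condition \eqref{blw1} implies \eqref{hyp}. Hence Theorem 2.1 of BLW holds,
and it remains true without \eqref{blw2}.
\end{corollary}

\begin{proof}
Put $\beta=(\alpha/p-1)/(\alpha/2-1)$. Then $0<\beta<2/p$, because
$\alpha>p>2$. The terms of both series in \eqref{blw1} are eventually at
most $1$, so for large $k$
\[
m_k\le3^{k\beta},\qquad \Theta_{m_k,p}\le3^{-k(1/2-1/p)}.
\]
Given a large $m$, choose $k$ with $3^{k\beta}\le m<3^{(k+1)\beta}$. Then
$\Theta_{m,p}\le\Theta_{m_k,p}=O(m^{-\tau})$, where
$\tau=(1/2-1/p)/\beta>(p-2)/4$.
\end{proof}

For comparison, Corollary 2.1 of BLW asks, up to logarithmic factors, for
the exponent $\tau=1$ when $p\le4$, and for
$\tau=(p-2)(p+2+\sqrt{p^2+20p+4})/(8p)$ when $p>4$. Both exceed $(p-2)/4$.
We do not know whether $(p-2)/4$ is the best possible threshold.

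\begin{example}
Let $X_i=K(\sum_{j\in\Z}c_j\eps_{i-j})$, where $K$ is Lipschitz,
$\eps_0\in\cL^p$, $\E X_0=0$ and $c_j=O(|j|^{-\kappa})$ with $\kappa>1$.
Then $\delta_{j,p}=O(|c_j|)$, so \eqref{kmt} holds whenever
$\kappa>(p+2)/4$. For $p=4$ this reads $\kappa>3/2$, while Corollary 2.1 of
BLW covers $\kappa>2$.
\end{example}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

In Section~\ref{sec:trunc} we approximate the process, at time scale $2^k$,
by a bounded process of finite range. In Section~\ref{sec:resample} we
couple any such process with Gaussian variables. The couplings are joined
in Section~\ref{sec:join}.

For a function $V=H((\eps_l)_{l\in\Z})$ of the innovations, put
\[
V_i=H((\eps_{l+i})_{l\in\Z}),\qquad S_n(V)=V_1+\dots+V_n,\qquad
S_n^*(V)=\max_{l\le n}|S_l(V)|,
\]
and write $X=X_0$. Constants $C$ may change from line to line, but never
depend on $j,k,m,n$.

\subsection{Truncation and finite-range approximation}\label{sec:trunc}

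By \eqref{hyp} we can choose first $\beta$ and then $\alpha>p$ so that
\begin{equation}\label{param}
\frac{1/2-1/p}{\tau}<\beta<\frac2p,\qquad
\frac\beta2+\frac1\alpha<\frac1p.
\end{equation}
Set $m_k=\lceil2^{k\beta}\rceil$.

List the integers as $u_1,u_2,u_3,\ldots=0,1,-1,2,-2,\ldots$ Thus
$\{u_1,\dots,u_j\}$ is an interval of $j$ integers with $u_j$ at one end.
Let $\cW_j=\sigma(\eps_{u_1},\dots,\eps_{u_j})$, with $\cW_0$ trivial, and
let $\cH_j$ be the space of $\cW_j$-measurable $V\in\cL^2$ with
$\E(V\mid\cW_{j-1})=0$. By martingale convergence,
\[
X=\sum_{j\ge1}D^{(j)}\quad\text{in }\cL^p,\qquad
D^{(j)}=\E(X\mid\cW_j)-\E(X\mid\cW_{j-1})\in\cH_j.
\]
If $X'$ is obtained from $X$ by replacing $\eps_{u_j}$ with an independent
copy, then $D^{(j)}=\E(X-X'\mid\cW_j)$. So
$\theta_j:=\|D^{(j)}\|_p\le\delta_{-u_j,p}$, and
\begin{equation}\label{theta}
\sum_{j>m}\theta_j\le Cm^{-\tau},\qquad
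\sum_{j\ge1}j^{1/2-1/p}\theta_j<\infty.
\end{equation}
The second statement follows from the first by summing over dyadic ranges
of $j$, since $\tau>1/2-1/p$.

Truncate $D^{(j)}$ at the level $t_{j,k}=\theta_j(2^k/j)^{1/p}$ and
recenter it. That is, with $Q_jV=V-\E(V\mid\cW_{j-1})$, put
\[
D^{(j,k)}=Q_j\bigl(D^{(j)}\one\{|D^{(j)}|\le t_{j,k}\}\bigr)\in\cH_j,
\qquad Y^{(k)}=\sum_{j\le m_k}D^{(j,k)}.
\]
The variable $Y^{(k)}$ is bounded, centered and $\cW_{m_k}$-measurable.
Define
\[
\sigma_k=\lim_{n\to\infty}\frac{\|S_n(Y^{(k)})\|_2}{\sqrt n},\qquad
\mu_k=\|S^*_{m_k}(Y^{(k)})\|_\alpha,\qquad
e_k=\sum_{j\le m_k}\|D^{(j)}-D^{(j,k)}\|_2+\sum_{j>m_k}\theta_j.
\]
The limit exists because $(Y^{(k)}_i)$ is stationary with finite range.
Applying the $\cL^2$ bound of Lemma~\ref{lem:max} term by term gives
\begin{equation}\label{L2}
\|S_n^*(X)\|_2\le C\sqrt n,\qquad
\|S_n^*(X-Y^{(k)})\|_2\le4\sqrt n\,e_k,\qquad
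|\sigma-\sigma_k|\le4e_k.
\end{equation}
Here the third inequality follows from the second and \eqref{sigma} on
letting $n\to\infty$. We claim that
\begin{equation}\label{sums}
\sum_{k\ge1}2^k\Bigl(\frac{e_k}{2^{k/p}}\Bigr)^2<\infty,\qquad
\sum_{k\ge1}\frac{2^k}{m_k}\Bigl(\frac{\mu_k}{2^{k/p}}\Bigr)^\alpha<\infty.
\end{equation}

To see this, put
\[
a_{j,k}=2^{k(1/2-1/p)}\|D^{(j)}-D^{(j,k)}\|_2,\qquad
b_{j,k}=2^{k(1/\alpha-1/p)}j^{1/2-1/\alpha}\|D^{(j,k)}\|_\alpha.
\]
Both vanish if $\theta_j=0$. Otherwise, note that
$D^{(j)}-D^{(j,k)}=Q_j(D^{(j)}\one\{|D^{(j)}|>t_{j,k}\})$, and that $Q_j$
has norm at most $2$ on $\cL^2$ and on $\cL^\alpha$. By
Lemma~\ref{lem:trunc},
\[
\sum_kt_{j,k}^{p-2}\|D^{(j)}-D^{(j,k)}\|_2^2
+\sum_kt_{j,k}^{p-\alpha}\|D^{(j,k)}\|_\alpha^\alpha\le C\theta_j^p.
\]
Inserting the value of $t_{j,k}$, we obtain
\[
\Bigl(\sum_ka_{j,k}^2\Bigr)^{1/2}+\Bigl(\sum_kb_{j,k}^\alpha\Bigr)^{1/\alpha}
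\le Cj^{1/2-1/p}\theta_j.
\]
By \eqref{theta} and Minkowski's inequality, the sequence
$(\sum_ja_{j,k})_k$ is therefore in $\ell^2$, and $(\sum_jb_{j,k})_k$ is in
$\ell^\alpha$. Now \eqref{theta} and the $\cL^\alpha$ bound of
Lemma~\ref{lem:max}, with $\|D^{(j,k)}\|_2\le2\theta_j$, give
\begin{align*}
2^{k(1/2-1/p)}e_k&\le\sum_ja_{j,k}+C\,2^{k(1/2-1/p)}m_k^{-\tau},\\
2^{k(1/\alpha-1/p)}m_k^{-1/\alpha}\mu_k
&\le C\sum_jb_{j,k}+C\,2^{k(1/\alpha-1/p)}m_k^{1/2-1/\alpha}.
\end{align*}
The last term in each line decays geometrically, by \eqref{param}. This
proves \eqref{sums}.

\subsection{Gaussian approximation by conditional resampling}
\label{sec:resample}

Give $\R^n$ the norm $|x|_*=\max_{l\le n}|x_1+\dots+x_l|$. For random
vectors $U,U'$ with coordinates in $\cL^\alpha$, let
\[
\rho(U,U')=\inf\bigl\|\,|U-U'|_*\bigr\|_\alpha,
\]
the infimum being over all couplings of their laws. This is the Wasserstein
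distance of order $\alpha$. It depends only on the two laws, it satisfies
the triangle inequality, and the infimum is attained [Villani (2009),
Chapters 4 and 6]. We use the following theorem of Sakhanenko (1985); see
also Shao (1995) and G\"otze and Zaitsev (2008).

\medskip\noindent
\textbf{Sakhanenko's inequality.} \textit{Let $\alpha>2$. Let
$U_1,\dots,U_q$ be independent centered variables in $\cL^\alpha$, and let
$N_1,\dots,N_q$ be independent centered normal variables with
$\E N_j^2=\E U_j^2$. Then, with $C_\alpha$ depending only on $\alpha$,}
\begin{equation}\label{sak}
\rho\bigl((U_j)_{j\le q},(N_j)_{j\le q}\bigr)^\alpha
\le C_\alpha\sum_{j=1}^q\E|U_j|^\alpha.
\end{equation}

The next proposition carries \eqref{sak} over to sequences of finite range.

\begin{proposition}\label{prop}
Let $Y$ be bounded, centered and $\cW_m$-measurable. Put
$s=\lim_n\|S_n(Y)\|_2/\sqrt n$ and $\mu=\|S_m^*(Y)\|_\alpha$, and let
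$Z_1,Z_2,\dots$ be i.i.d.\ standard normal. Then for $n\ge m$,
\[
\rho\bigl((Y_i)_{i\le n},(sZ_i)_{i\le n}\bigr)\le C(n/m)^{1/\alpha}\mu,
\]
where $C$ depends only on $\alpha$.
\end{proposition}

\begin{proof}
Let $q=\lceil n/(3m)\rceil\le n/m$. Deleting final coordinates does not
increase $\rho$, so we may take $n=3mq$. Write $U\approx U'$ if
$\rho(U,U')\le Cq^{1/\alpha}\mu$. We shall use three times the bound
\begin{equation}\label{union}
\Bigl\|\max_{1\le j\le q}|R_j|\Bigr\|_\alpha
\le q^{1/\alpha}\max_{1\le j\le q}\|R_j\|_\alpha,
\end{equation}
which holds for arbitrary random variables $R_j$.

\smallskip\noindent\textit{Step 1: removing a coboundary.}
The vectors $\xi_r=(\eps_{rm+u_1},\dots,\eps_{rm+u_m})$, $r\ge0$, come from
adjacent disjoint blocks of innovations, so they are i.i.d. There is a
bounded measurable $F$ such that
$S_{rm}(Y)-S_{(r-1)m}(Y)=F(\xi_{r-1},\xi_r)$ for all $r\ge1$. Put
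\[
h(x)=\E F(x,\xi_0),\qquad f(x,y)=F(x,y)-h(x)+h(y).
\]
Then $\|h(\xi_0)\|_\alpha\le\mu$ and $\|f(\xi_0,\xi_1)\|_\alpha\le3\mu$.
Since $\E h(\xi_0)=0$,
\begin{equation}\label{mart}
\E f(x,\xi_0)=0\qquad\text{for every }x.
\end{equation}
Moreover,
\begin{equation}\label{cob}
S_{rm}(Y)=\sum_{l=1}^rf(\xi_{l-1},\xi_l)+h(\xi_0)-h(\xi_r).
\end{equation}
The terms of the sum are martingale differences by \eqref{mart}. Letting
$r\to\infty$, we find that $ms^2=\E f(\xi_0,\xi_1)^2\le9\mu^2$. Now group
the terms in threes. Put
\[
A_j=f(\xi_{3j-3},\xi_{3j-2}),\qquad
B_j=f(\xi_{3j-2},\xi_{3j-1})+f(\xi_{3j-1},\xi_{3j}),
\]
and let $T_j=S_{3jm}(Y)-S_{3(j-1)m}(Y)$. By \eqref{cob} and \eqref{union},
\[
(T_j)_{j\le q}\approx(A_j+B_j)_{j\le q}.
\]

\noindent\textit{Step 2: cutting the link between $A_j$ and $B_j$.}
Let $(\xi_j')$ be an independent copy of $(\xi_j)$, and put
$A_j'=f(\xi_{3j-3},\xi_j')$. Condition on
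$\eta=(\xi_0,\xi_3,\dots,\xi_{3q})$. The variables $A_j+B_j$, $j\le q$, are
then independent, and so are the variables $A_j'+B_j$. By \eqref{mart},
\[
\E(B_j\mid\eta,\xi_{3j-2})=\E\bigl(f(\xi_{3j-1},\xi_{3j})\mid\xi_{3j}\bigr)
=\E(B_j\mid\eta).
\]
As $A_j$ is a function of $(\eta,\xi_{3j-2})$, it is conditionally
uncorrelated with $B_j$. The variable $A_j'$ has the same conditional law
as $A_j$ and is conditionally independent of $B_j$. Hence $A_j+B_j$ and
$A_j'+B_j$ have the same conditional mean and variance.
Lemma~\ref{lem:compare}, a conditional form of \eqref{sak}, gives
\[
(A_j+B_j)_{j\le q}\approx(A_j'+B_j)_{j\le q}.
\]

\noindent\textit{Step 3: regrouping.}
The $l$th partial sums of $(A_j'+B_j)$ and $(B_j+A_{j+1}')$ differ by
$A_1'-A_{l+1}'$. So \eqref{union} gives
\[
(A_j'+B_j)_{j\le q}\approx(B_j+A_{j+1}')_{j\le q}.
\]
The variables
\[
B_j+A_{j+1}'=f(\xi_{3j-2},\xi_{3j-1})+f(\xi_{3j-1},\xi_{3j})
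+f(\xi_{3j},\xi_{j+1}')
\]
have disjoint sets of arguments and are therefore i.i.d. By \eqref{mart}
they have mean zero and variance $3ms^2$. Let $N_j$ be the sum of $sZ_i$
over $3(j-1)m<i\le3jm$. Then \eqref{sak} gives
$(B_j+A_{j+1}')_{j\le q}\approx(N_j)_{j\le q}$. Altogether,
$(T_j)_{j\le q}\approx(N_j)_{j\le q}$.

\smallskip\noindent\textit{Step 4: the intermediate times.}
Divide $x\in\R^n$ into $q$ consecutive blocks of length $3m$. Form $\bar x$
by putting the total of each block in its last position and zeros
elsewhere. Then $|x-\bar x|_*$ is at most the largest $|\cdot|_*$ norm of a
block. For $\mathbf Y=(Y_i)_{i\le n}$, the $|\cdot|_*$ norm of each block
is at most $3\mu$ in $\cL^\alpha$. For $\mathbf Z=(sZ_i)_{i\le n}$ it is at
most $Cs\sqrt m\le C\mu$, by Doob's inequality. Thus \eqref{union} and
Step~3 give
$\mathbf Y\approx\bar{\mathbf Y}\approx\bar{\mathbf Z}\approx\mathbf Z$.
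\end{proof}

\subsection{Constructing the Brownian motion}\label{sec:join}

Since $\beta<1$, there is $k_0$ such that $2^k\ge3m_k$ for $k\ge k_0$. For
these $k$, consider the integer intervals
\[
I_k=(2^k,2^{k+1}],\qquad J_k=(2^k+m_k,\,2^{k+1}-m_k].
\]
The vector $\mathbf Y_k=(Y_i^{(k)})_{i\in J_k}$ depends only on the
innovations with indices in $I_k$. Hence the $\mathbf Y_k$ are independent.

Adjoin i.i.d.\ uniform variables $\zeta_k$, independent of the innovations.
Any coupling of $\mathbf Y_k$ with another random vector can be realized by
a measurable function of $(\mathbf Y_k,\zeta_k)$ [the transfer theorem;
Kallenberg (2002), Theorem 6.10]. By Proposition~\ref{prop}, there is thus
a standard normal vector $(Z_i)_{i\in J_k}$, a function of
$(\mathbf Y_k,\zeta_k)$, such that
\begin{equation}\label{R1}
R_k':=\bigl|(Y_i^{(k)}-\sigma_kZ_i)_{i\in J_k}\bigr|_*
\quad\text{satisfies}\quad
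\|R_k'\|_\alpha\le C(2^k/m_k)^{1/\alpha}\mu_k.
\end{equation}
(If $\sigma_k=0$, any standard normal vector built from $\zeta_k$ will do.)
These vectors are independent for different $k$. For all remaining $i\ge1$,
let the $Z_i$ be new independent standard normal variables. Then
$(Z_i)_{i\ge1}$ is i.i.d. Interpolating its partial sums by independent
Brownian bridges gives a standard Brownian motion with
$\B(n)=Z_1+\dots+Z_n$.

Let $R_k=|(X_i-\sigma Z_i)_{i\in I_k}|_*$. On $J_k$ write
\[
X_i-\sigma Z_i=(Y_i^{(k)}-\sigma_kZ_i)+(X_i-Y_i^{(k)})+(\sigma_k-\sigma)Z_i.
\]
The rest of $I_k$ consists of two intervals of length $m_k$, on which we
bound the partial sums of $X_i$ and of $\sigma Z_i$ separately. By
\eqref{L2} and Doob's inequality,
\begin{equation}\label{R2}
R_k\le R_k'+R_k'',\qquad\text{where}\quad
\|R_k''\|_2\le C\bigl(2^{k/2}e_k+m_k^{1/2}\bigr).
\end{equation}
From \eqref{sums}, \eqref{R1}, \eqref{R2} and $\beta<2/p$ we get
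\[
\E\sum_{k\ge k_0}\Bigl[(2^{-k/p}R_k')^\alpha+(2^{-k/p}R_k'')^2\Bigr]<\infty.
\]
So $R_k=o(2^{k/p})$ almost surely. Finally, for $n\in I_K$,
\[
|S_n-\sigma\B(n)|\le|S_{2^{k_0}}-\sigma\B(2^{k_0})|+\sum_{k=k_0}^KR_k
=o(2^{K/p})=o(n^{1/p})\qquad\text{a.s.}
\]
This proves Theorem~\ref{thm}.\qed

\section{Auxiliary lemmas}\label{sec:lemmas}

Lemma~\ref{lem:compare} is the conditional form of Sakhanenko's inequality
used in Step~2. Lemma~\ref{lem:trunc} is the usual summation of truncated
moments; compare Lemma 4.2 of BLW. Lemma~\ref{lem:max} is the case of a
single term in the Rosenthal-type inequality of Liu, Xiao and Wu (2013),
and we include a direct proof. Throughout, $2<p<\alpha$, and $C$ depends
only on $p$ and $\alpha$.

\begin{lemma}\label{lem:compare}
Let $U,U'$ be random vectors in $\R^q$ with coordinates in $\cL^\alpha$,
and let $\eta$ be another random vector. Suppose that, given $\eta$, each
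of $U$ and $U'$ has independent coordinates, and $U_j$ and $U_j'$ have the
same mean and variance for every $j$. Then
\[
\rho(U,U')^\alpha\le C\sum_{j=1}^q\bigl(\E|U_j|^\alpha+\E|U_j'|^\alpha\bigr).
\]
\end{lemma}

\begin{proof}
Let $\nu_a$ and $\nu_a'$ be the conditional laws of $U$ and $U'$ given
$\eta=a$. After their common mean is subtracted, \eqref{sak} compares both
with the same Gaussian law. Centering multiplies an absolute moment of
order $\alpha$ by at most $2^\alpha$. So the triangle inequality gives, for
almost every $a$,
\[
\rho(\nu_a,\nu_a')^\alpha
\le C\sum_{j=1}^q\E\bigl(|U_j|^\alpha+|U_j'|^\alpha\mid\eta=a\bigr).
\]
The optimal transport cost is convex under mixtures [Villani (2009),
Theorem 4.8], that is,
$\rho(U,U')^\alpha\le\E\,\rho(\nu_\eta,\nu_\eta')^\alpha$. The lemma
follows.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $V\in\cL^p$, $t>0$ and $t_k=t\,2^{k/p}$. Then
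\[
\sum_{k\ge1}t_k^{p-2}\,\E\bigl[V^2\one\{|V|>t_k\}\bigr]
+\sum_{k\ge1}t_k^{p-\alpha}\,\E\bigl[|V|^\alpha\one\{|V|\le t_k\}\bigr]
\le C\,\E|V|^p.
\]
\end{lemma}

\begin{proof}
For $x>0$, summing geometric series gives
$\sum_{k:\,t_k<x}t_k^{p-2}\le Cx^{p-2}$ and
$\sum_{k:\,t_k\ge x}t_k^{p-\alpha}\le Cx^{p-\alpha}$. Multiply by $x^2$ and
$x^\alpha$ respectively, put $x=|V|$, and take expectations.
\end{proof}

\begin{lemma}\label{lem:max}
If $V\in\cH_j$, then $\|S_n^*(V)\|_2\le4\sqrt n\,\|V\|_2$ for all $n$. If
also $V\in\cL^\alpha$ and $n\ge j$, then
\[
\|S_n^*(V)\|_\alpha
\le C\bigl(n^{1/2}\|V\|_2+n^{1/\alpha}j^{1/2-1/\alpha}\|V\|_\alpha\bigr).
\]
\end{lemma}

\begin{proof}
The variable $V$ depends on $j$ consecutive innovations, and it integrates
to zero in the one at the end $u_j$. If this is the right end, then
$V_1,\dots,V_n$ are martingale differences. If it is the left end, then
$V_n,\dots,V_1$ are, and reversing the order changes the maximal partial
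sum by a factor of at most $2$. In both cases Doob's inequality gives the
first bound, and the inequality of Burkholder (1973) gives
\[
\|S_n^*(V)\|_\alpha^2\le C\,\|V_1^2+\dots+V_n^2\|_{\alpha/2}.
\]
Split the last sum according to the residue of the index modulo $j$. Each
of the $j$ parts has at most $2n/j$ terms, and these are independent. For
independent $\chi_i\ge0$ and $r>1$, the inequality of Rosenthal (1970)
states that
$\|\sum\chi_i\|_r\le C_r\{\sum\E\chi_i+(\sum\E\chi_i^r)^{1/r}\}$. With
$r=\alpha/2$ it yields
\[
\|S_n^*(V)\|_\alpha^2
\le Cj\bigl\{(n/j)\|V\|_2^2+(n/j)^{2/\alpha}\|V\|_\alpha^2\bigr\},
\]
which is the second bound.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Berkes, I., Liu, W. and Wu, W. B. (2014). Koml\'os--Major--Tusn\'ady
approximation under dependence. \textit{Ann. Probab.} \textbf{42} 794--817.

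Bonnerjee, S. and Karmakar, S. (2026). Strong approximations for dependent
random fields. arXiv:2610.38202.

Bonnerjee, S., Karmakar, S. and Wu, W. B. (2024). Gaussian approximation
for nonstationary time series with optimal rate and explicit construction.
\textit{Ann. Statist.} \textbf{52} 2293--2317.

Burkholder, D. L. (1973). Distribution function inequalities for
martingales. \textit{Ann. Probab.} \textbf{1} 19--42.

Cuny, C., Dedecker, J. and Merlev\`ede, F. (2018a). On the Koml\'os, Major
and Tusn\'ady strong approximation for some classes of random iterates.
\textit{Stochastic Process. Appl.} \textbf{128} 1347--1385.

Cuny, C., Dedecker, J. and Merlev\`ede, F. (2018b). An alternative to the
coupling of Berkes--Liu--Wu for strong approximations. \textit{Chaos
Solitons Fractals} \textbf{106} 233--242.

Ge, M. and Liu, Y. (2026). Time-uniform dependent central limit theory.
arXiv:2610.29288.

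Gordin, M. I. (1969). The central limit theorem for stationary processes.
\textit{Dokl. Akad. Nauk SSSR} \textbf{188} 739--741.

G\"otze, F. and Zaitsev, A. Yu. (2008). Bounds for the rate of strong
approximation in the multidimensional invariance principle. \textit{Teor.
Veroyatn. Primen.} \textbf{53} 100--123.

Kallenberg, O. (2002). \textit{Foundations of Modern Probability}, 2nd ed.
Springer, New York.

Karmakar, S. and Wu, W. B. (2020). Optimal Gaussian approximation for
multiple time series. \textit{Statist. Sinica} \textbf{30} 1399--1417.

Koml\'os, J., Major, P. and Tusn\'ady, G. (1975, 1976). An approximation of
partial sums of independent RV's, and the sample DF. I, II. \textit{Z.
Wahrsch. Verw. Gebiete} \textbf{32} 111--131 and \textbf{34} 33--58.

Liu, W. and Lin, Z. (2009). Strong approximation for a class of stationary
processes. \textit{Stochastic Process. Appl.} \textbf{119} 249--280.

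Liu, W., Xiao, H. and Wu, W. B. (2013). Probability and moment inequalities
under dependence. \textit{Statist. Sinica} \textbf{23} 1257--1272.

Major, P. (1976). The approximation of partial sums of independent RV's.
\textit{Z. Wahrsch. Verw. Gebiete} \textbf{35} 213--220.

Rosenthal, H. P. (1970). On the subspaces of $L^p$ $(p>2)$ spanned by
sequences of independent random variables. \textit{Israel J. Math.}
\textbf{8} 273--303.

Sakhanenko, A. I. (1985). Estimates in an invariance principle. In
\textit{Limit Theorems of Probability Theory. Trudy Inst. Mat.} \textbf{5}
27--44. Nauka, Novosibirsk.

Sakhanenko, A. I. (2006). Estimates in the invariance principle in terms of
truncated power moments. \textit{Sibirsk. Mat. Zh.} \textbf{47} 1355--1371.

Shao, Q.-M. (1995). Strong approximation theorems for independent random
variables and their applications. \textit{J. Multivariate Anal.}
\textbf{52} 107--130.

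Villani, C. (2009). \textit{Optimal Transport: Old and New}. Springer,
Berlin.

Wu, W. B. (2005). Nonlinear system theory: Another look at dependence.
\textit{Proc. Natl. Acad. Sci. USA} \textbf{102} 14150--14154.

Wu, W. B. (2007). Strong invariance principles for dependent random
variables. \textit{Ann. Probab.} \textbf{35} 2294--2320.

\endgroup
\end{document}
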